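\documentclass[11pt]{article}

\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!55!black,citecolor=blue!55!black,urlcolor=blue!55!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Zp}{\mathbb Z_{(p)}}
\newcommand{\E}{\mathbb E}
\newcommand{\cW}{\mathcal W}
\newcommand{\dd}{\mathsf d}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\comp}{\operatorname{comp}}

\title{The Small Davenport Constant of Extraspecial Groups\\
and Other $p$-Groups of Class Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
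Let $p$ be an odd prime, and let $G$ be a group of order $p^n$, exponent $p$
and class two whose commutator subgroup has order $p^t$.  We prove
\[
  n(p-1)\le\dd(G)\le n(p-1)+t.
\]
When $t=1$ and $|G:Z(G)|=p^{2s}$, we show that the lower bound is the exact
value if $s=1$ or $p>(9s)^4$.  In particular,
$\dd(H_{p^3}\times C_p^r)=(r+3)(p-1)$ for all odd $p$ and all $r\ge0$, and
$\dd(H_{p^{2s+1}})=(2s+1)(p-1)$ for each $s$ and all large $p$.  The exact
results extend to groups of higher exponent and imply the Gao--Zhuang
equality.  The proof averages over orderings with an $\Fp$-valued substitute
for the uniform distribution.  The moments of the alternating area then have
low degree on zero-sum subsequences.  The one remaining unit of degree comes
from spanning trees on $p$ vertices, and we cancel it by exchanging vertices.
\end{abstract}

\section{Introduction}

A sequence over a finite group $G$ is a finite multiset of elements of $G$.
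It is \emph{product-one-free} if no nonempty subsequence multiplies to the
identity in any order.  The greatest length of such a sequence is the small
Davenport constant $\dd(G)$.  Throughout, $p$ is an odd prime, and
$H_{p^{2s+1}}$ is the extraspecial group of order $p^{2s+1}$ and exponent $p$.

Olson's theorem gives $\dd(C_p^n)=n(p-1)$ \cite{Olson}.  Godara and Sarkar
asked whether likewise $\dd(H_{p^3})=3p-3$, and proved this for $p=3$
\cite{GodaraSarkar}.  After the cases $p=5$ \cite{White} and $p=7$
\cite{V343}, Volkmann settled the question for all odd $p$ \cite{Vuniform}.
Qu and Wang then determined the Gao constant of $H_{p^3}$ \cite{QuWang}.  For
larger nonabelian groups of exponent $p$, the sharp or nearly sharp results
known to us all concern $p=3$ and are due to Volkmann.  He proved
\[
 4s+2r+2\le\dd(H_{3^{2s+1}}\times C_3^r)\le4s+2r+3
\]
in \cite{Vbounds}, with equality on the left for $s=1$ \cite{V27} and for
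$s=2$, $r\le3$ \cite{VE2}.  For a group of order $p^n$, exponent $p$ and class
two with $|G'|=p^t$, Dimitrov's Loewy-length bound \cite{Dimitrov} and
Jennings' formula \cite{Jennings} give $\dd(G)\le n(p-1)+t(p-1)$.

We replace the error term $t(p-1)$ by $t$.  For $t=1$ this leaves two
consecutive values at every odd prime and in every rank.  We then prove
\[
 \dd(H_{p^{2s+1}}\times C_p^r)=(2s+r+1)(p-1)\quad(r\ge0)
 \qquad\text{if $s=1$ or $p>(9s)^4$.}
\]
The case $s=1$, $r=0$ is the main theorem of \cite{Vuniform}, which we do not
use.  The full statement, Theorem~\ref{thm:main}, also covers groups of higher
exponent.  As a consequence, the theorem of Qu and Wang extends to all the
groups for which we find the exact value (Corollary~\ref{cor:gao}).

Several ideas come from the papers above.  Contraction combined with
Cauchy--Davenport is taken from \cite{Vuniform}.  A degree comparison on the
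Boolean cube gives the bound for $p=3$ in \cite{Vbounds}, and our last step for
$s=1$ generalizes the edge weighting of \cite{V27}.  The latter two papers rely
on an explicit description of the zero-sum blocks with fewer than three
ordering values.  Our main new tool, a moment theorem for a distribution on
orderings, needs no such description.  It has a precedent in characteristic
zero: the area moments of closed lattice walks are polynomials of low degree in
the step counts \cite{EGW}.  Sections~\ref{sec:narrow} and~\ref{sec:cancel} are
needed only for the exact value when $s\ge2$.

\section{Order-value growth in arbitrary rank}

A \emph{weighted graph} is a finite set $Y$ with an alternating matrix
$a:Y\times Y\to\Fp$.  Vertices $i,j$ are adjacent when $a(i,j)\ne0$.  The
\emph{rank} of $Y$ is the rank of $a$, and subsets carry the restricted matrix.
For an ordering $I=(i_1,\ldots,i_m)$ of $Y$ put
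\[
 W(I)=\sum_{k<l}a(i_k,i_l),\qquad
 \cW(Y)=\{W(I):I\text{ is an ordering of }Y\}.
\]
We call $Y$ \emph{narrow} if $\cW(Y)\ne\Fp$.  A subset of a narrow graph is
narrow, since it can be placed first and reordered there.

A \emph{row basis} is a set $D\subseteq Y$ whose rows form a basis of the row
space.  The corresponding columns span the column space.  Hence a nonzero
linear combination of rows has a nonzero entry at some vertex of $D$.

To \emph{contract} an edge $ij$ of weight $d=a(i,j)$ is to replace $i,j$ by a
single vertex, whose weight towards any other vertex $k$ is $a(i,k)+a(j,k)$.
If $Y'$ is the resulting graph, then expanding the new vertex as $(i,j)$ or
$(j,i)$ shows that
\begin{equation}\label{eq:contract}
 \cW(Y)\supseteq\cW(Y')+\{d,-d\}.
\end{equation}
A set of vertices is \emph{uneven} if some sequence of edge contractions inside
it uses two weights $d,d'$ with $d'\ne\pm d$.  We use the Cauchy--Davenport
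theorem \cite{Nathanson} in the form
$|\sum_lP_l|\ge\min\bigl(p,1+\sum_l(|P_l|-1)\bigr)$ for nonempty
$P_l\subseteq\Fp$.

\begin{theorem}[Growth]\label{thm:growth}
Let $Y$ be a weighted graph of rank at most $2s$ without isolated vertices, and
let $D$ be a row basis.  If $Y\setminus D$ contains $q\ge0$ disjoint uneven
sets, then
\[
 |\cW(Y)|\ge\min(p,\ |Y|-2s+q+1).
\]
\end{theorem}

\begin{proof}
Carry out the contractions that witness the $q$ uneven sets.  Then keep
contracting edges with both ends outside $D$ until none is left.  Each
remaining vertex outside $D$ represents a set $K$ of original vertices, and the
original rows indexed by $K$ have nonzero sum.  For a singleton this is the
hypothesis.  If $K=K_1\cup K_2$ arose from a contraction, it follows from
\[
 \sum_{i\in K,\,j\in K_2}a(i,j)=\sum_{i\in K_1,\,j\in K_2}a(i,j)\ne0.
\]
Thus every remaining vertex outside $D$ has a neighbor in $D$.  Contract these
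vertices one by one into such neighbors.  They are pairwise nonadjacent, so the
weights of the chosen edges do not change along the way.

Altogether we have made $|Y|-|D|$ contractions, with nonzero weights $d_l$.  By
\eqref{eq:contract}, $\cW(Y)$ contains a translate of $\sum_l\{\pm d_l\}$.  The
weights include $q$ disjoint pairs $d,d'$ with $d'\ne\pm d$, and for such a
pair $\{\pm d\}+\{\pm d'\}$ has four elements.  Now apply Cauchy--Davenport.
\end{proof}

\begin{remark}
For $s=1$ and $q=0$ this is \cite[Theorem~3.2]{Vuniform} without its zero-sum
hypothesis.
\end{remark}

\section{A distribution on orderings}

The uniform distribution on the orderings of $[N]=\{1,\ldots,N\}$ cannot be
reduced modulo $p$ when $N\ge p$.  We construct a substitute from standard
facts about Lie polynomials; see \cite{Reutenauer} for background.

Let $\Zp$ be the ring of rationals with denominator prime to $p$.  Let
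$\mathcal R$ be the free associative $\Zp$-algebra on $\xi_1,\ldots,\xi_N$
modulo the words with a repeated letter.  The surviving words form a basis, and
we identify them with the orderings of subsets of $[N]$.  Write
$(\ad\zeta)\xi=[\zeta,\xi]=\zeta\xi-\xi\zeta$, put $\zeta_i=\sum_{j>i}\xi_j$,
and define
\[
 \Gamma=(1+L_1)(1+L_2)\cdots(1+L_N),\qquad
 L_i=\sum_{k=0}^{p-2}\frac{(\ad\zeta_i)^k\xi_i}{(k+1)!}.
\]
Let $\Gamma_U$ be the part of $\Gamma$ supported on the orderings of $U$.  For
an $\Fp$-valued function $f$ on the orderings of $[N]$, let $\E f\in\Fp$ be the
sum of its values weighted by the coefficients of $\Gamma_{[N]}$.

For a $p$-set $T\subseteq[N]$ and a \emph{root} $r\in T$, we also put
\begin{equation}\label{eq:rooted}
 \Gamma_{T,r}=\frac1{p!}\Bigl(\sum_{I\text{ ordering of }T}I-\Lambda_{T,r}\Bigr),
 \qquad
 \Lambda_{T,r}=\sum[\xi_{i_p},[\ldots,[\xi_{i_2},\xi_r]\ldots]],
\end{equation}
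where the last sum runs over the orderings $(i_2,\ldots,i_p)$ of
$T\setminus\{r\}$.

\begin{lemma}[Ordering distribution]\label{lem:distribution}
One has $\E1=1$, and the order induced on any $U\subseteq[N]$ has distribution
$\Gamma_U$ modulo $p$.  Moreover:
\begin{enumerate}
\item[(i)] if $f$ and $f'$ depend only on the orders induced on two disjoint
sets, then $\E(ff')=\E f\cdot\E f'$;
\item[(ii)] if $|U|<p$, then $\Gamma_U$ is the uniform distribution;
\item[(iii)] if $|T|=p$, then $\Gamma_T=\Gamma_{T,\min T}$.
\end{enumerate}
\end{lemma}

\begin{proof}
When the letters are made to commute, $\Gamma$ becomes $\prod_i(1+\xi_i)$.
Hence the coefficients of each $\Gamma_U$ add up to $1$.

Consider $\mathcal R\otimes\mathcal R$ modulo the tensors of two words that
share a letter.  The rule $\xi_i\mapsto\xi_i\otimes1+1\otimes\xi_i$ defines an
algebra homomorphism $\Delta$ from $\mathcal R$ to this quotient.  It sends an
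ordering $I$ of $U$ to $\sum_{U'\subseteq U}I|_{U'}\otimes I|_{U\setminus U'}$,
and a Lie polynomial $L$ to $L\otimes1+1\otimes L$.  Every word of $L_i$
contains $\xi_i$, so $L_i\otimes L_i=0$ in the quotient.  Therefore
$\Delta(1+L_i)=(1+L_i)\otimes(1+L_i)$, and $\Delta\Gamma=\Gamma\otimes\Gamma$.
This says that, for disjoint $U,U'$, restriction to $U$ and $U'$ carries
$\Gamma_{U\cup U'}$ to $\Gamma_U\otimes\Gamma_{U'}$.  The first assertions and
(i) follow.

In $\mathcal R\otimes\mathbb Q$ the element $\exp(\xi_i+\zeta_i)$ has degree at
most one in $\xi_i$, so
\[
 \exp(\xi_i+\zeta_i)
 =e^{\zeta_i}+\int_0^1e^{u\zeta_i}\xi_ie^{(1-u)\zeta_i}\,du
 =\Bigl(1+\sum_{k\ge0}\frac{(\ad\zeta_i)^k\xi_i}{(k+1)!}\Bigr)\exp(\zeta_i).
\]
Without the truncation at $k=p-2$, the product defining $\Gamma$ would thus be
$\exp(\sum_i\xi_i)=\sum_II/|I|!$.  The omitted terms have degree at least $p$,
and those of degree $p$ add up to $\sum_i(\ad\zeta_i)^{p-1}\xi_i/p!$.  This
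gives (ii) and (iii).
\end{proof}

Relabeling $T$ so that $r$ comes first shows that every $\Gamma_{T,r}$ has
coefficients in $\Zp$.  It defines a functional $\E_{T,r}$ on functions of the
orderings of $T$, which satisfies (i) and is uniform on proper subsets of $T$.

\section{A moment theorem}

Identify $X\subseteq[N]$ with its indicator vector $(x_1,\ldots,x_N)$, and
write $x_U=\prod_{i\in U}x_i$.  The \emph{degree} of an $\Fp$-valued function
of $X$ is the degree of the unique multilinear polynomial representing it.  For
$i\ne j$, let $\varepsilon_{ij}$ be $\frac12$ on the orderings in which $i$
precedes $j$, and $-\frac12$ on the others.  Given an alternating matrix $a$ on
$[N]$, the value of $W$ on the order induced on $X$ is
\[
 W_X=\sum_{i\ne j}a(i,j)\,\varepsilon_{ij}\,x_ix_j.
\]
We call $X$ \emph{balanced} for $a$ if $\sum_{j\in X}a(i,j)=0$ for all
$i\in[N]$.

The joint cumulants of $\E$ are the multilinear forms $\kappa$ defined
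recursively by
\begin{equation}\label{eq:cumulant}
 \E(f_1\cdots f_m)=\sum_{\pi}\prod_{b\in\pi}\kappa(f_l:l\in b),
\end{equation}
where $\pi$ runs over the set partitions of $[m]$.  A cumulant vanishes if its
arguments split into two nonempty independent families \cite{Speed}.  This
follows from \eqref{eq:cumulant} by induction without any division, so it holds
over $\Fp$.  We write $\kappa_{T,r}$ for the cumulants of $\E_{T,r}$.

A list $e=(e_1,\ldots,e_k)$ of ordered pairs of distinct indices defines a
multigraph on the set $V(e)$ of indices that occur in it.  Two lists have the
same \emph{pattern} if a bijection between their vertex sets carries one to the
other.  The lists with a given pattern correspond bijectively to the injections
of the vertex set of one representative into $[N]$.  For a $p$-set $T$ and
$r\in T$ define the \emph{tree sum}
\begin{equation}\label{eq:tree}
 \varphi_r(T)=\sum_e\kappa_{T,r}(\varepsilon_{e_1},\ldots,\varepsilon_{e_{p-1}})
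 \prod_{l=1}^{p-1}a(e_l),
\end{equation}
where $e$ runs over the lists that form a tree with vertex set $T$.  It is zero
if the weighted graph $T$ is disconnected.

\begin{theorem}[Moments]\label{thm:moments}
Let $a_1,\ldots,a_m$ be alternating matrices on $[N]$, not necessarily
distinct, with associated functions $W_{1,X},\ldots,W_{m,X}$.  On the sets $X$
that are balanced for all of them, $\E(W_{1,X}\cdots W_{m,X})$ agrees with a
function of degree at most $m+\lfloor m/(p-1)\rfloor$.

For a single matrix $a$, the difference
\[
 \E\bigl(W_X^{p-1}\bigr)-\sum_{|T|=p}\varphi_{\min T}(T)\,x_T
\]
agrees on balanced sets with a function of degree at most $p-1$.
\end{theorem}

\begin{proof}
By multilinearity,
\begin{equation}\label{eq:expand}
 \kappa(W_{1,X},\ldots,W_{k,X})
 =\sum_{e=(e_1,\ldots,e_k)}\kappa(\varepsilon_{e_1},\ldots,\varepsilon_{e_k})
  \prod_{l=1}^ka_l(e_l)\cdot x_{V(e)}.
\end{equation}
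By Lemma~\ref{lem:distribution}(i), only connected lists contribute.  A
connected list has $k+1$ vertices if it is a tree, and at most $k$ vertices
otherwise.  So \eqref{eq:expand} always has degree at most $k+1$.

Suppose that $k\le p-2$.  By Lemma~\ref{lem:distribution}(ii), the cumulant of
a tree depends only on its pattern.  Fix a tree pattern and one of its leaves.
Fix also the images of the other $k$ vertices; let $U$ be the set of these
images and $i\in U$ the image of the neighbor of the leaf.  Summing over the
image $j$ of the leaf gives a constant multiple of
$x_U\sum_{j\notin U}a_l(i,j)x_j$ for some $l$.  On balanced sets,
\begin{equation}\label{eq:leaf}
 x_U\sum_{j\notin U}a_l(i,j)x_j=-x_U\sum_{j\in U}a_l(i,j).
\end{equation}
Hence a cumulant of order $k\le p-2$ agrees on balanced sets with a function of
degree at most $k$.

A partition in \eqref{eq:cumulant} has at most $\lfloor m/(p-1)\rfloor$ blocks
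of size at least $p-1$.  This proves the first assertion.  For $m=p-1$, only
the trees in the partition with one block can contribute in degree $p$.  By
Lemma~\ref{lem:distribution}(iii), they give the stated sum.
\end{proof}

\begin{lemma}[Change of root]\label{lem:root}
If the $p$-set $T$ is narrow, then $\varphi_r(T)$ does not depend on $r$.  The
common value $\varphi(T)$ depends only on the isomorphism class of the weighted
graph $T$.
\end{lemma}

\begin{proof}
Let $r,r'\in T$ and $\nu=\E_{T,r}-\E_{T,r'}$.  If a list $e$ of at most $p-1$
pairs is not a tree with vertex set $T$, then each of its components has fewer
than $p$ vertices, so $\nu(\prod_l\varepsilon_{e_l})=0$.  By
\eqref{eq:cumulant}, the two cumulants of a tree $e$ on $T$ therefore differ by
$\nu(\prod_l\varepsilon_{e_l})$, and
\[
 \varphi_r(T)-\varphi_{r'}(T)=\nu\bigl(W_T^{p-1}\bigr).
\]
The element $\Gamma_{T,r}-\Gamma_{T,r'}$ is a multilinear Lie polynomial over
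$\mathbb Q$.  By the Jacobi identity it is a rational combination of the
brackets $[\xi_{i_p},[\ldots,[\xi_{i_2},\xi_{i_1}]\ldots]]$ with $i_1=r$.  Such
a bracket has exactly one word ending in $\xi_r$, namely
$\xi_{i_p}\cdots\xi_{i_1}$, with coefficient $1$.  The coefficients of the
combination are thus coefficients of $\Gamma_{T,r}-\Gamma_{T,r'}$, and they lie
in $\Zp$.  It suffices to show that each bracket annihilates $W_T^{p-1}$.

Put $d_l=\sum_{k<l}a(i_l,i_k)$ for $2\le l\le p$.  A word of the bracket is
obtained by placing each $i_l$ to the left ($\eta_l=1$) or to the right
($\eta_l=-1$) of $i_1,\ldots,i_{l-1}$.  Its coefficient is $\prod_l\eta_l$, and
its $W$-value is $\sum_l\eta_ld_l$.  The bracket therefore gives
\[
 \sum_{\eta\in\{\pm1\}^{p-1}}\Bigl(\prod_l\eta_l\Bigr)
 \Bigl(\sum_l\eta_ld_l\Bigr)^{p-1}=2^{p-1}(p-1)!\prod_ld_l.
\]
If every $d_l$ were nonzero, then $\cW(T)\supseteq\sum_l\{\pm d_l\}=\Fp$ by
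Cauchy--Davenport.  So the product is zero.  The last assertion holds because
\eqref{eq:rooted} and \eqref{eq:tree} are compatible with relabeling.
\end{proof}

\section{Narrow graphs with $p$ vertices}\label{sec:narrow}

In this section and the next we assume
\[
 s\ge2,\qquad p>(9s)^4,\qquad c=48s^2.
\]
Call a weighted graph \emph{critical} if it is narrow, has exactly $p$
vertices, has rank at most $2s$, and has no isolated vertex.  A \emph{cover} is
a set of vertices meeting every edge.

\begin{lemma}[Common neighbors]\label{lem:pairs}
A weighted graph of rank at most $2s$ has a family of at most $6s^2$ pairs of
vertices such that each vertex of degree at least two is adjacent to both
members of one of the pairs.
\end{lemma}

\begin{proof}
Let $D_1$ be a row basis.  Among the other vertices choose a set $D_2$ whose
rows form a basis for the span of the rows outside $D_1$.  A vertex of degree
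at least two has a neighbor in $D_1$.  If it has only one there, then it has a
neighbor outside $D_1$, and hence one in $D_2$.  So
$\binom{2s}2+(2s)^2\le6s^2$ pairs suffice.
\end{proof}

\begin{lemma}[Small cover]\label{lem:cover}
Any two vertices of a critical graph $T$ lie in a cover of size at most $c$.
\end{lemma}

\begin{proof}
We first show that two vertices $v,w$ and seven common neighbors
$y_1,\ldots,y_7$ always form an uneven set.  Suppose not.  Contracting two
disjoint edges gives $a(v,y_i)=\pm a(y_j,w)$ for $i\ne j$, so these fourteen
weights agree up to sign.  We may assume that $a(y_i,w)=\alpha$ for
$1\le i\le4$.  If, say, $y_1$ and $y_2$ were adjacent, we could contract
$vy_3$, then $y_1y_2$, and then the edge from the latter vertex to $w$.  This
uses the weights $\pm\alpha$ and $2\alpha$, which is excluded.  So
$y_1,\ldots,y_4$ are pairwise nonadjacent, and $y_1,\ldots,y_l$ can be
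contracted into $v$ in turn for $1\le l\le4$.  The resulting weight
$a(v,w)+l\alpha$ towards $w$ must lie in $\{0,\pm\alpha\}$.  But it takes four
distinct values.

Let $D$ be a row basis of $T$, and take a maximal family of disjoint
nine-element sets of the above kind in $T\setminus D$.  By
Theorem~\ref{thm:growth}, the family has at most $2s-2$ members.  Deleting them
and $D$ removes at most $20s$ vertices.  In the remaining graph $R$, no two
vertices have seven common neighbors.  By Lemma~\ref{lem:pairs}, at most
$36s^2$ vertices have degree at least two in $R$.  An edge of $R$ that avoids
these vertices is a component of $R$, and the rank bound allows at most $s$
such components.  Thus $T$ has a cover of size at most $36s^2+21s\le c-2$.
\end{proof}

Let $C=(y_1,\ldots,y_m)$ be an ordered cover of a critical graph $T$.  The
vertices outside $C$ are pairwise nonadjacent, so their positions relative to
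$C$ affect $W$ independently.  Moving $u\notin C$ from the front to the gap
after $y_l$ adds $2\sum_{k\le l}a(y_k,u)$ to $W$.  Hence $\cW(T)$ contains a
translate of
\begin{equation}\label{eq:insert}
 2\sum_{u\notin C}P_u,\qquad
 P_u=\Bigl\{\sum_{k\le l}a(y_k,u):0\le l\le m\Bigr\},
\end{equation}
where the factor $2$ denotes dilation.  Each $P_u$ has at least two elements,
because $u$ is not isolated.  Relative to two vertices $v,w$, the \emph{type}
of a vertex $u$ is the pair $(a(v,u),a(w,u))$.

\begin{lemma}[Many twins]\label{lem:twins}
Let $T$ be critical with minimum degree at least two.  There are vertices
$v,w$ and $\alpha\ne0$ such that at least $8c$ vertices have type
$(\alpha,-\alpha)$ and no neighbors other than $v,w$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pairs}, some pair $v,w$ has at least $p/(6s^2)>22c$ common
neighbors.  Take a cover $C\supseteq\{v,w\}$ with $|C|\le c$.  Order it as
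$(v,w,\ldots)$ and as $(w,v,\ldots)$, with the same tail.  For either order,
\eqref{eq:insert} and Cauchy--Davenport show that at most $c$ vertices
$u\notin C$ have $|P_u|\ge3$.

Let $u\notin C$ be a common neighbor.  If $a(v,u)+a(w,u)\ne0$, then
$|P_u|\ge3$.  If this sum is zero and $u$ has a further neighbor, let $y$ be
the first one in the tail.  Then $P_u$ contains $0,a(v,u),a(y,u)$ for one order
and $0,-a(v,u),a(y,u)$ for the other, so $|P_u|\ge3$ for at least one of them.
Consequently, at least $19c$ vertices $u\notin C$ have exactly the neighbors
$v,w$ and satisfy $a(v,u)=-a(w,u)$.

For the first order, these vertices have $P_u=\{0,a(v,u)\}$.  If two of them
satisfy $a(v,u')\ne\pm a(v,u)$, then $|P_u+P_{u'}|=4$.  Again by
\eqref{eq:insert}, there are at most $c$ disjoint pairs of this kind.  After
deleting a maximal family of such pairs, we are left with at least $17c$
vertices whose weights $a(v,u)$ agree up to sign.  At least half of them have
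the same weight.
\end{proof}

For $b\in\Fp$, let $\|b\|$ be the least absolute value of an integer
representing $b$.

\begin{lemma}[Type balance]\label{lem:window}
Let $v,w$ be distinct vertices of a critical graph $T$, and let $\alpha\ne0$.
Let $n_+$ and $n_-$ be the numbers of vertices of types $(\alpha,-\alpha)$ and
$(-\alpha,\alpha)$.  If $n_+\ge2c$, then
\[
 \bigl\|\alpha^{-1}a(v,w)+n_+-n_-\bigr\|<3c.
\]
\end{lemma}

\begin{proof}
Rescale $a$ so that $\alpha=1$.  Take $C$ and its two orders as in the previous
proof.  Let $K$ be the set of $u\notin C$ with $a(v,u)=-a(w,u)\ne0$, and let
$K'$ consist of the other vertices outside $C$.  Put
\[
 \alpha_u=a(v,u)\quad(u\in K),\qquad \gamma=a(v,w)+\sum_{u\in K}\alpha_u.
\]
Place each $u\in K$ either at the front or between $v$ and $w$.  Place each
$u\in K'$ anywhere except between $v$ and $w$.  The set $P'_u$ of prefix sums
then available to $u\in K'$ is the same for both orders of $C$.  It has at
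least two elements, since $u$ is neither isolated nor in $K$.  Up to a common
constant, the pair $v,w$ and the vertices of $K$ contribute
$a(v,w)+\sum_K\{0,2\alpha_u\}$ for the first order, and the negative of this
set for the second.  Thus $\cW(T)$ contains a translate of
\[
 \{\pm\gamma\}+\sum_{u\in K}\{\pm\alpha_u\}+2\sum_{u\in K'}P'_u.
\]

List the integers $\|\alpha_u\|$, together with $\|\gamma\|$ if $\gamma\ne0$,
as $b_1,\ldots,b_h$.  Since $n_+\ge2c$, we may take $b_1=\dots=b_c=1$.  Put
$Q_l=\sum_{k\le l}\{0,b_k\}\subseteq\Fp$.  As $T$ is narrow, Cauchy--Davenport
gives $|Q_h|+|K'|\le p-1$.  Hence
\[
 Q_h\ne\Fp,\qquad |Q_h|\le|K|+c-1\le h+c-1.
\]
Each step from $Q_{l-1}$ to $Q_l$ adds at least one element, so no step adds
more than $c$.

We claim that $Q_l=\{0,1,\ldots,b_1+\dots+b_l\}$ with $b_1+\dots+b_l<p-1$.
This is clear for $l\le c$.  Suppose that $l>c$ and that $Q_{l-1}$ is such an
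interval, with $m>c$ elements.  If $b_l>m$, then $b_l<p/2$ makes $Q_{l-1}$ and
$Q_{l-1}+b_l$ disjoint, and the step adds $m>c$ elements.  So $b_l\le m$, and
the claim follows from $Q_l\ne\Fp$.

Taking $l=h$, we obtain $\|\gamma\|+\sum_K(\|\alpha_u\|-1)\le c-2$.  Since
$b\le2(b-1)$ for $b\ge2$,
\[
 \Bigl\|a(v,w)+\sum_{u\in K,\ \alpha_u=\pm1}\alpha_u\Bigr\|
 \le\|\gamma\|+\sum_{u\in K,\ \|\alpha_u\|\ge2}\|\alpha_u\|<2c.
\]
The vertices of $C$ change $n_+-n_-$ by at most $c$.
\end{proof}

\section{A cancellation theorem}\label{sec:cancel}

Let $a$ be an alternating matrix on $[N]$ of rank at most $2s$.  An
\emph{exchange weight} is an $\Fp$-valued function $\tau$ on the $p$-subsets of
$[N]$ that is supported on narrow sets and satisfies
\begin{equation}\label{eq:exchange}
 \sum_{j\notin U}a(i,j)\,\tau(U\cup\{j\})=0
 \qquad\text{whenever }|U|=p-1\text{ and }i\in U.
\end{equation}

\begin{lemma}[Class sums]\label{lem:classes}
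Let $\tau$ be an exchange weight, and let $M$ be a weighted graph on $[p]$ with
minimum degree at least two.  Then $\sum_{T\cong M}\tau(T)=0$.
\end{lemma}

\begin{proof}
For any alternating $p\times p$ matrix $M$, let $\widehat\tau(M)$ be the sum of
$\tau(\{i_1,\ldots,i_p\})$ over the tuples of distinct indices with
$a(i_k,i_l)=M(k,l)$ for all $k,l$.  Then
\[
 \widehat\tau(M)=|\Aut M|\sum_{T\cong M}\tau(T).
\]
If $M$ has no isolated vertex and the sum on the right is nonzero, then $M$ is
critical.  In that case $p\nmid|\Aut M|$.  Indeed, an automorphism of order $p$
would make $M$ regular of positive degree, so every cover would have at least
$p/2>c$ vertices, against Lemma~\ref{lem:cover}.  It is therefore enough to
prove $\widehat\tau(M)=0$ for all $M$ of minimum degree at least two.

Take a counterexample $M$ with as many edges as possible.  Choose $v,w,\alpha$
by Lemma~\ref{lem:twins}, put $\theta^\circ=(\alpha,-\alpha)$, and let $J$
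consist of $6c$ of the vertices supplied by that lemma.  For a family
$\theta=(\theta_j)_{j\in J}$ of types $\theta_j=(\theta_{j1},\theta_{j2})$,
define
\[
 \Phi(\theta)=\Bigl(\prod_{j\in J}\theta_{j1}\Bigr)\sum_{M'}\widehat\tau(M'),
\]
where $M'$ runs over the alternating matrices that agree with $M$ on
$[p]\setminus J$ and give each $j\in J$ the type $\theta_j$.

If we sum $\Phi$ over one type $\theta_j$ and keep the others fixed, then the
index $i_j$ runs over all indices not otherwise used, with weight $a(i_v,i_j)$.
By \eqref{eq:exchange}, this sum is zero.  Applying this to each $j\in J$ in
turn gives
\begin{equation}\label{eq:swap}
 \Phi(\theta^\circ,\ldots,\theta^\circ)
 =(-1)^{|J|}\sum_{\theta:\ \theta_j\ne\theta^\circ\text{ for all }j}\Phi(\theta).
\end{equation}
A matrix $M'\ne M$ occurring on the left has all the edges of $M$ and at least
one more, so $\widehat\tau(M')=0$.  The left side is thus
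$\alpha^{|J|}\widehat\tau(M)\ne0$.

Consequently there is an $M'$ with $\widehat\tau(M')\ne0$ that agrees with $M$
on $[p]\setminus J$, and in which every $j\in J$ is adjacent to $v$ and has
type different from $\theta^\circ$.  No vertex of $M'$ is isolated: a vertex
outside $J\cup\{v,w\}$ keeps all its neighbors, and $v,w$ keep at least $2c$
neighbors of type $\theta^\circ$.  So $M'$ is critical, and
Lemma~\ref{lem:window} applies to both $M$ and $M'$.  Since $M'(v,w)=M(v,w)$,
the two values of $n_+-n_-$ differ by a residue $b$ with $\|b\|<6c$.  On the
other hand, passing from $M$ to $M'$ lowers $n_+$ by exactly $6c$ and raises
$n_-$ by an integer between $0$ and $6c$.  The difference is therefore an
integer between $6c$ and $12c$.  As $p>18c$, this is a contradiction.
\end{proof}

It remains to deal with vertices of degree one.  We do so by choosing the root
in a way that is unaffected when a leaf is exchanged.

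\begin{theorem}[Cancellation]\label{thm:cancel}
Every exchange weight $\tau$ satisfies
\[
 \sum_{T\text{ narrow},\ |T|=p}\tau(T)\varphi(T)=0.
\]
\end{theorem}

\begin{proof}
For $F\subseteq[N]$, let $\comp(F)$ be the number of components of the weighted
graph $F$, and put
\[
 \mu(F)=\sum_{F'\subseteq F}(-1)^{|F\setminus F'|}\comp(F').
\]
Then $\mu(\varnothing)=0$, and $\sum_{F\subseteq T}\mu(F)=1$ for connected $T$.
Also $\mu(F)=0$ if $F$ consists of two nonadjacent vertices.  Finally,
\begin{equation}\label{eq:mu}
 \mu(F)=0\quad\text{if $|F|\ge3$ and some $j\in F$ has degree at most one in $F$.}
\end{equation}
To see this, choose $j'\in F\setminus\{j\}$ not adjacent to $j$.  For
$F'\subseteq F\setminus\{j\}$, the difference $\comp(F'\cup\{j\})-\comp(F')$
does not depend on whether $j'\in F'$, so the alternating sum cancels.

For a connected narrow $p$-set $T$, Lemma~\ref{lem:root} gives
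\begin{equation}\label{eq:average}
 \varphi(T)=\mu(T)\varphi(T)
 +\sum_{\varnothing\ne F\subsetneq T}\frac{\mu(F)}{|F|}\sum_{r\in F}\varphi_r(T).
\end{equation}
The double sum makes sense for every $p$-set $T$.  By \eqref{eq:tree}, it
expands into terms indexed by triples $(e,F,r)$.  Let $\psi(T)$ be the sum of
those terms in which the tree $e$ has a leaf outside $F$.  Then $\psi(T)$
depends only on the isomorphism class of $T$, and it vanishes if $T$ is
disconnected.

We have $\sum_T\tau(T)\psi(T)=0$.  Indeed, group the triples by the pattern of
$e$, with $F$ and $r$ marked on it.  The cumulant in \eqref{eq:tree} is
constant on each group.  Choose a leaf of the pattern outside $F$, and fix the
images of the other $p-1$ vertices.  This fixes $\mu(F)/|F|$, so the sum over
the image of the leaf is a multiple of the left side of \eqref{eq:exchange}.

Next, $\varphi(T)=\psi(T)$ if the connected narrow set $T$ has a vertex $j$ of
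degree one.  In this case $\mu(T)=0$ by \eqref{eq:mu}.  Suppose that some
triple $(e,F,r)$ with all leaves in $F$ contributes to \eqref{eq:average}.
Then $e$ uses only edges of $T$, so $j$ is one of its leaves.  By
\eqref{eq:mu}, $F$ consists of $j$ and one other leaf, and $\mu(F)\ne0$ forces
these to be adjacent in $T$.  But the only neighbor of $j$ is its neighbor in
$e$, which is not a leaf because $p\ge3$.

Thus, on narrow $p$-sets, $\varphi-\psi$ is an isomorphism invariant that
vanishes unless the minimum degree is at least two.  By
Lemma~\ref{lem:classes}, $\sum_T\tau(T)(\varphi(T)-\psi(T))=0$.
\end{proof}

\section{Groups of class two}

Now $p$ is again any odd prime.  Let $G$ be a finite $p$-group of class two
whose commutator subgroup $G'$ is elementary abelian of order $p^t$.  By Baer's
construction \cite{Baer}, the rule $g+h=gh[g,h]^{-1/2}$ makes the set $G$ into
an abelian group $A$.  Every element has the same order in $A$ as in $G$, and
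$G'$ is a subgroup of $A$.  The map $\beta(g,h)=[g,h]^{1/2}\in G'$ is
alternating and biadditive, it vanishes when either argument lies in $G'$, and
$gh=g+h+\beta(g,h)$.  By induction,
\begin{equation}\label{eq:product}
 g_1\cdots g_m=\sum_ig_i+\sum_{i<j}\beta(g_i,g_j).
\end{equation}
Write $A\cong\bigoplus_iC_{n_i}$ and put
\[
 \dd^*(G)=\sum_i(n_i-1).
\]
If $G$ has order $p^n$ and exponent $p$, then $\dd^*(G)=n(p-1)$.  If $t=1$,
then $\beta$ makes $G/Z(G)$ a symplectic space over $\Fp$, so
$|G:Z(G)|=p^{2s}$ for some $s\ge1$.  Every finite $p$-group with $|G'|=p$ has
class two.

\begin{lemma}[Lower bound]\label{lem:lower}
If $G$ has exponent $p$ or $t=1$, then $\dd(G)\ge\dd^*(G)$.
\end{lemma}

\begin{proof}
We first find a basis $(e_i)$ of $A$, part of which spans a subgroup
$K\supseteq G'$ with $\beta(K,K)=0$.  In exponent $p$, extend a basis of
$K=G'$.  If $G'=\langle z\rangle$, start with any basis and write
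$z=\sum_{j\in J}b_j(n_j/p)e_j$ with $p\nmid b_j$.  Choose $i\in J$ with $n_i$
least, and replace $e_i$ by $\sum_{j\in J}b_j(n_j/n_i)e_j$.  This gives a new
basis, and the new element generates a cyclic group $K$ containing $z$.

Take $n_i-1$ copies of each $e_i$.  By \eqref{eq:product}, a product-one
subsequence has its sum in $G'$, so all its terms lie in $K$.  Its product then
equals its sum, which is zero only for the empty subsequence.
\end{proof}

Let $S=(g_1,\ldots,g_N)$ be product-one-free, and put
$\sigma(X)=\sum_{i\in X}g_i$.  Choose a basis $z_1,\ldots,z_t$ of $G'$, and
define alternating matrices by $\beta(g_i,g_j)=\sum_la_l(i,j)z_l$.  Call $X$
\emph{closed} if $\sigma(X)\in G'$.  A closed set is balanced for every $a_l$.
When $t=1$ we write $a=a_1$.  In that case $a$ has rank at most $2s$, and every
closed set is narrow, by \eqref{eq:product} and the assumption on $S$.

\begin{lemma}[Degree comparison]\label{lem:degree}
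One has $N\le\dd^*(G)+t$.  If $t=1$ and $N=\dd^*(G)+1$, then the functional
\[
 \lambda(f)=\sum_{X\text{ closed}}(-1)^{|X|}f(X)
\]
annihilates all functions of degree at most $p-1$.  In this case the function
$\tau(T)=\lambda(x_T)$ on $p$-sets is supported on narrow sets, satisfies
\eqref{eq:exchange}, and has
\begin{equation}\label{eq:critical}
 \sum_{T\text{ narrow},\ |T|=p}\tau(T)\varphi(T)=-1.
\end{equation}
\end{lemma}

\begin{proof}
For $f:A\to\Fp$ put $\partial_gf(y)=f(y+g)-f(y)$.  As in \cite{Olson}, any
product of more than $\dd^*(G)$ such operators is zero, since they lie in the
augmentation ideal of $\Fp[A]\cong\Fp[Y_1,Y_2,\ldots]/(Y_i^{n_i})$.

Let $\delta:A\to\Fp$ be the indicator of $0$.  For
$k\in\{0,\ldots,p-1\}^t$ write $|k|=\sum_lk_l$ and
\[
 \delta_k(X)=\bigl(\partial_{z_1}^{k_1}\cdots\partial_{z_t}^{k_t}\delta\bigr)(\sigma(X)).
\]
This function is supported on closed sets.  Its coefficient at $x_U$ is the
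value at $0$ of
$(\prod_{i\in U}\partial_{g_i})\partial_{z_1}^{k_1}\cdots\partial_{z_t}^{k_t}\delta$.
Hence $\deg\delta_k\le\dd^*(G)-|k|$.

For every ordering of $[N]$, the product of the terms indexed by $X$ in the
induced order is $\sigma(X)+\sum_lW_{l,X}z_l$.  It is the identity exactly when
$X=\varnothing$.  Apply $\delta$, expand by Newton's formula, and apply $\E$.
This gives
\begin{equation}\label{eq:identity}
 \prod_{i=1}^N(1-x_i)
 =\sum_k\delta_k(X)\;\E\prod_{l=1}^t\binom{W_{l,X}}{k_l}.
\end{equation}
Since $k_l<p$, each binomial coefficient is a polynomial of degree $k_l$ over
$\Fp$.  Only the values of the expectation on closed sets matter.  So
Theorem~\ref{thm:moments} bounds the degree of the $k$th summand by
\[
 \dd^*(G)+\lfloor|k|/(p-1)\rfloor\le\dd^*(G)+t.
\]
The left side has degree $N$, which proves the first assertion.

Now let $t=1$ and $N=\dd^*(G)+1$.  The sum $\sum_X(-1)^{|X|}f(X)$ vanishes
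whenever $\deg f<N$.  The operator $\partial_{z_1}^{p-1}$ is the sum of the
translations by the elements of $G'$, so $\delta_{p-1}$ is the indicator of the
closed sets.  It has degree at most $N-p$, and hence $\lambda$ annihilates the
functions of degree at most $p-1$.  Applying $\lambda$ to \eqref{eq:leaf} with
$|U|=p-1$ gives \eqref{eq:exchange}.  If $\tau(T)\ne0$, then $T$ lies in a
closed set and is therefore narrow.

Finally, take the alternating sum of \eqref{eq:identity} over $X$.  The
summands with $k\le p-2$ have degree less than $N$ and disappear.  By
Theorem~\ref{thm:moments}, $\lambda(\E W_X^m)=0$ for $m\le p-2$.  Since
$(p-1)!=-1$ in $\Fp$, we are left with $1=-\lambda(\E W_X^{p-1})$.  The second
part of Theorem~\ref{thm:moments} and Lemma~\ref{lem:root} turn this into
\eqref{eq:critical}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $p$ be an odd prime, and let $G$ be a finite $p$-group of class two whose
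commutator subgroup is elementary abelian of order $p^t$.
\begin{enumerate}
\item[(i)] One has $\dd(G)\le\dd^*(G)+t$.  If $G$ has order $p^n$ and exponent
$p$, then
\[
 \boxed{n(p-1)\le\dd(G)\le n(p-1)+t.}
\]
\item[(ii)] Let $t=1$ and $|G:Z(G)|=p^{2s}$.  If $s=1$ or $p>(9s)^4$, then
\[
 \boxed{\dd(G)=\dd^*(G).}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Lemmas~\ref{lem:lower} and~\ref{lem:degree}.  For (ii),
we must exclude a product-one-free sequence of length $\dd^*(G)+1$.  Suppose
that one exists, and let $\lambda,\tau$ be as in Lemma~\ref{lem:degree}.  If
$s\ge2$ and $p>(9s)^4$, then $\tau$ is an exchange weight, and
\eqref{eq:critical} contradicts Theorem~\ref{thm:cancel}.

Let $s=1$, and let $u_i$ be the image of $g_i$ in $G/Z(G)\cong\Fp^2$.  For
$X\subseteq[N]$, let $u(X)$ be the multiset of the vectors $u_i$ with $i\in X$.
If $X$ is closed, then $u(X)$ has sum zero.  If in addition $u(X)$ spans the
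plane, then it has at most $p$ nonzero terms.  Indeed, these terms form a
narrow graph of rank two without isolated vertices, to which
Theorem~\ref{thm:growth} applies.

Let $T$ contribute a nonzero term to \eqref{eq:critical}, and put $M=u(T)$.
Then $T$ is connected and lies in a closed set.  By the preceding paragraph,
$M$ consists of $p$ nonzero vectors that span the plane and have sum zero.
Choose a vector in $M$, say of multiplicity $m$; then $1\le m<p$.  Delete one
copy of it to obtain $M'$, which still spans the plane and has nonzero sum.

If $X$ is closed and $u(X)$ contains $M'$, then the nonzero terms of $u(X)$
must form exactly $M$.  Such an $X$ has $m$ subsets with multiset $M'$ and one
with multiset $M$.  Any other closed set has no subset of either kind.  Hence
\[
 m\sum_{u(T')=M}\tau(T')=\lambda\Bigl(\sum_{u(U)=M'}x_U\Bigr)=0,
\]
because $|M'|=p-1$.  By Lemma~\ref{lem:root}, $\varphi$ is constant on the sets
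$T'$ with $u(T')=M$.  Grouping the terms of \eqref{eq:critical} by $M$ shows
that its left side is zero, a contradiction.
\end{proof}

The Gao constant $\mathsf E(G)$ is the least $\ell$ such that each sequence of
$\ell$ terms over $G$ has a product-one subsequence with exactly $|G|$ terms.
Zhuang and Gao conjectured that $\mathsf E(G)=\dd(G)+|G|$ for every finite
group \cite{ZhuangGao}.

\begin{corollary}\label{cor:gao}
Every group in Theorem~\ref{thm:main}(ii) satisfies
$\mathsf E(G)=\dd(G)+|G|$.  In particular, let $P$ be a finite abelian
$p$-group and $G=H_{p^{2s+1}}\times P$, where $s=1$ or $p>(9s)^4$.  Then
\[
 \dd(G)=\mathsf E(G)-|G|=(2s+1)(p-1)+\dd(P).
\]
\end{corollary}

\begin{proof}
A longest product-one-free sequence together with $|G|-1$ copies of the
identity shows that $\mathsf E(G)\ge\dd(G)+|G|$.  For the converse we use the
usual counting coordinate.  Theorem~\ref{thm:main}(ii) applies to
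$G\times C_{|G|}$ with the same $s$, and gives
$\dd(G\times C_{|G|})=\dd(G)+|G|-1$.  Given $\dd(G)+|G|$ terms of $G$, pair
each with the same generator of $C_{|G|}$.  We obtain a nonempty product-one
subsequence whose length is divisible by $|G|$.  Since $\dd(G)<|G|$, its length
is $|G|$.  The final formula uses Olson's equality
$\dd(\bigoplus_iC_{n_i})=\sum_i(n_i-1)$ for abelian $p$-groups \cite{Olson}.
\end{proof}

\section{Concluding remarks}

For $|G'|=p$, $s\ge2$ and $p\le(9s)^4$, we have shown only that $\dd(G)$ is
$\dd^*(G)$ or $\dd^*(G)+1$.  The threshold $(9s)^4$ has not been optimized, but
the argument of Section~\ref{sec:cancel} needs some restriction on the rank.
The $p$-cycle with weights $a(i,i+1)=1$ is narrow, has rank $p-1$, and has an
automorphism of order $p$.  For $p=3$ and $s\ge2$, Volkmann has proved that no
universal polynomial weight in the multiplicities modulo three can remove the
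extra unit \cite[Theorem~2]{Vbounds}.

For $t\ge2$ the exact value also remains open.  For example,
Theorem~\ref{thm:main}(i) gives
\[
 3t(p-1)\le\dd\bigl(\operatorname{UT}_3(\mathbb F_{p^t})\bigr)\le3t(p-1)+t.
\]
We know of no group of class two and exponent $p$ for which the lower bound
$n(p-1)$ is exceeded.

\paragraph{AI-assisted tools disclosure.}
The arguments and the text of this paper were produced by an AI system.  No
step relies on machine computation.

\end{document}
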